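# Global isometric immersions of spheres associated to Grassmannian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brück, Du, Park and Terng identified the local isometric immersions of $S^n$ into $S^{n+m}$ with flat, non-degenerate normal bundle with solutions of a Grassmannian system. We prove that if $n\ge2$ and $m\ge n+2$, then each of these local immersions agrees, near any given point, with a smooth isometric embedding of the whole sphere $S^n$ into $S^{n+m}$ with flat normal bundle. We construct one global solution from a linear wave equation and a nonlinear integral equation, and we move its germ to the prescribed one by two dressing transformations.

**Table of Contents**

1. Introduction
2. The partial $G_{m,n+1}$-system
3. A wave equation on the square
4. A global solution
5. Dressing action on global solutions
6. Extension of local immersions

## 1. Introduction

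Soliton theory produces submanifolds of space forms in great variety, but usually only pieces of them. The frame built from a solution lives on a coordinate domain, and nothing forces the resulting submanifold to close up. We show that for round $n$-spheres in codimension at least $n+2$, every germ obtained in this way belongs to a closed submanifold of the same kind. All immersions are $C^\infty$, and spheres have radius one unless we say otherwise.

**• The local correspondence**

The normal bundle of an $n$-dimensional submanifold is *non-degenerate* at a point if the shape operators there span a space of dimension $n$. Terng [Te] described the local isometric immersions $N^n(c)\to N^{2n}(c)$ between space forms with flat, non-degenerate normal bundle by Grassmannian systems, and applied inverse scattering to these systems. Brück, Du, Park and Terng [BDPT] extended the description to every codimension $m\ge n$. For $c=1$ this is their Theorem 6.5. It provides an infinite-dimensional family of isometric immersions of open subsets of $S^n$ into $S^{n+m}$. The relation to curved flats is due to Ferus and Pedit [FP].

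**• Known global results**

For $n\ge2$ the global results point towards rigidity.

- An isometric immersion $S^n\to S^{n+m}$ with $m\le n-1$ is totally geodesic (Ferus [F]).
- An $n$-sphere of radius greater than one has no isometric immersion with flat normal bundle into any unit sphere (Moore [M], Brander [Br]). For the hyperbolic analogue see [DOV].
- No isometric immersion $S^n\to S^{n+m}$ has a normal bundle that is flat and everywhere non-degenerate, because its third fundamental form would be a flat metric on $S^n$.

Composing $S^n\subset R^{n+1}$ with the Clifford immersion $R^{n+1}\to S^{2n+1}$ gives an isometric immersion that is not totally geodesic, but its normal bundle is not flat. We know of no earlier example with flat normal bundle in any codimension.

**• The extension theorem**

**1.1 Theorem.** *Let $n\ge2$ and $m\ge n+2$. Let $X$ be an isometric immersion of a neighborhood of a point $o\in S^n$ into $S^{n+m}$ with flat, non-degenerate normal bundle. Then there is an isometric embedding $S^n\to S^{n+m}$ with flat normal bundle that coincides with $X$ near $o$. It can be chosen arbitrarily $C^1$-close to the totally geodesic embedding tangent to $X$ at $o$.*

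Composition with a totally geodesic inclusion of spheres preserves flatness and non-degeneracy of the normal bundle. So we get

**1.2 Corollary.** *For $n\ge2$ and every $m\ge n$, each germ given by [BDPT, Theorem 6.5] extends to an isometric embedding of $S^n$ with flat normal bundle in codimension $\max(m,n+2)$. In particular, $S^n$ has isometric embeddings in $S^{2n+2}$ with flat normal bundle that are not totally geodesic.*

As explained above, the extension has to degenerate somewhere. We do not decide here whether the extra codimension is needed when $m=n$ or $n+1$, or whether the non-degenerate set can be made dense. We also do not treat $c\le0$.

**• The method**

We first construct one global solution. Its second fundamental form is supported near the $n+1$ coordinate hyperspheres. The construction adapts Zakharov's method [Z], which obtains orthogonal coordinates from an integral equation with a skew-symmetric potential. We use a potential that is discontinuous at the corners of its domain, and we let the limits of integration be free boundaries.

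We then use the dressing action of scattering data, in the spirit of Beals and Coifman [BC] and Terng and Uhlenbeck [TU]. One dressing adjusts finitely many numbers at $o$. A second one matches the entire germ.

**• Organization of the paper**

Section 2 sets up the system. The potential is constructed in section 3 and the global solution in section 4. Section 5 treats dressing, and section 6 proves Theorem 1.1.

## 2. The partial $G_{m,n+1}$-system

Put $d=n+1$. We write $\delta_j$ for standard basis vectors and $D_{\alpha j}$ for the $m\times d$ matrix units, and we take $o=\delta_d\in S^n\subset R^d$. For an $m\times d$ matrix $Z$ set
$$\hat Z=\begin{pmatrix}0&Z\\-Z^t&0\end{pmatrix},\qquad\text{so that}\qquad[\hat W,\hat Z]=\operatorname{diag}(ZW^t-WZ^t,\ Z^tW-W^tZ).$$
Let $a_j=\hat D_{jj}$ for $j\le d$, and let $\sigma$ be conjugation by $\operatorname{diag}(I_m,-I_d)$. The *reality conditions* for a matrix function $g(\lambda)$ are
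$$g^tg=I,\qquad \overline{g(\bar\lambda)}=g(\lambda),\qquad\sigma(g(-\lambda))=g(\lambda).$$

**2.1 Definition.** A *global solution* is a smooth closed 1-form $\beta$ on $S^n$, with values in the real $m\times d$ matrices, that at each point $p$ has the form
$$\beta=\sum_{j\in\Lambda(p)}u_je_j^t\,\frac{\langle e_j,dp\rangle}{b_j}.\tag{2.1}$$
Here the $u_j\in R^m$ are orthonormal, the $e_j\in T_pS^n$ are orthonormal, and $b_j>0$. The index set $\Lambda(p)$ may vary with $p$.

By (2.1), $\hat\beta\wedge\hat\beta=0$. Hence there is a *frame* $E(p,\lambda)$ with
$$E^{-1}dE=\lambda\hat\beta,\qquad E(o,\lambda)=I.$$
It is entire in $\lambda$, satisfies the reality conditions, and is orthogonal for real $\lambda$.

**2.2 Proposition.** *For real $\lambda$, the map $X_\lambda(p)=E(p,\lambda)\binom0p$ is an isometric immersion $S^n\to S^{n+m}$ with flat normal bundle.*

PROOF. Since $\beta p=0$, we have $dX_\lambda=E\binom0{dp}$. The fields $E\binom{\delta_\alpha}0$ form a normal frame. Their differentials $-\lambda E\binom0{\beta^t\delta_\alpha}$ are tangent, so this frame is parallel. ∎

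The second fundamental form is $\lambda\sum u_j\langle e_j,dp\rangle^2/b_j$. So for $\lambda\ne0$ the normal bundle is non-degenerate exactly where $\Lambda(p)$ has $n$ elements.

Suppose that $o$ is such a point. By [BDPT, Theorem 6.5] there are coordinates $x_1,\dots,x_n$ centered at $o$ with
$$dp=\sum b_ie_i\,dx_i,\qquad\beta=\sum u_ie_i^t\,dx_i.$$
Complete the $u_i$ to an orthonormal frame of $R^m$, and put
$$Q=\operatorname{diag}\big((u_1,\dots,u_m),(e_1,\dots,e_n,p)\big),\qquad F=EQ.$$
For a suitable choice of $u_{n+1},\dots,u_m$ we have
$$F^{-1}dF=\sum_{i\le n}(\lambda a_i+[\hat V,a_i])\,dx_i,\tag{2.2}$$
where the *potential* $V$ takes values in
$$\mathcal V=\{V: V_{ii}=0\text{ for }i\le n,\ V_{\alpha d}=0\text{ for }\alpha>n\}.$$
Indeed, flatness gives (2.2) up to an $o(m-n)$-valued term, as in [BDPT, Proposition 2.3]. That term is itself flat, because $[[\hat V,a_i],[\hat V,a_j]]$ is orthogonal to the centralizer of $a_1,\dots,a_n$. So it can be gauged away. From (2.2) we read off
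$$V_{id}=b_i,\qquad\partial_{x_i}u_i=-\sum_\alpha V_{\alpha i}u_\alpha\qquad(i\le n).\tag{2.3}$$

The flatness of (2.2) is the partial $G_{m,n+1}$-system of [BDPT]. By their Theorem 6.5, every local immersion $X$ as in Theorem 1.1 comes from a local solution $V$ with $V_{id}>0$. Up to isometries, $X$ sends the last column of $F(x,0)$ to the last column of $F(x,1)$. For $\varepsilon>0$ the function $\varepsilon V(\varepsilon x)$ is again a solution, and it gives the same immersion at $\lambda=\varepsilon$.

Fix $c=(c_1,\dots,c_n)$ with $0<c_1<\dots<c_n$, and put $a=\sum c_ia_i$. Then $\operatorname{ad}a$ is injective on $\hat{\mathcal V}$.

**2.3 Lemma.** *Two local solutions that agree on the line $x=tc$ near $0$ agree near $0$.*

PROOF. The system implies
$$\partial_{x_i}V=L_i\,\partial_cV+q_i(V),$$
where $q_i$ is quadratic and $L_i=(\operatorname{ad}a)^{-1}\operatorname{ad}a_i$ is a symmetric endomorphism of $\mathcal V$. This is a semilinear symmetric hyperbolic system in the planes spanned by $c$ and $\delta_i$. Apply local uniqueness for it successively for $i=1,\dots,n-1$. ∎

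## 3. A wave equation on the square

Fix a smooth function $\nu:(0,\infty)\to[0,1]$ such that

- $\nu=0$ on $[3/4,\infty)$,
- $\nu'<0$ on $(0,3/4)$,
- $\nu(t)=1+1/\log t$ for small $t$.

Put $H(t)=\nu(t)/t$, so that $|H^{(k)}(t)|\le C_kt^{-1-k}$. Let
$$h(x)=H(1-x),\qquad h_1=-\tfrac12\,h*h,$$
where $*$ is convolution on the positive half-line. Then $h$ is smooth on $[0,1)$ and vanishes on $[0,1/4]$. The function $h_1$ is smooth on $[0,1]$ and vanishes on $[0,1/2]$. Hence $h_1*h_1=0$ on $[0,1]$. We extend both functions by zero to $x<0$.

Let $z$ be $h$ or $h_1$. For $0\le x\le y<1$ put $u=x+y$, $w=y-x$ and
$$\theta^z(x,y)=\frac14\int_0^w\!\!\int_w^u z\Big(\frac{u'-w'}2\Big)z\Big(\frac{u'+w'}2\Big)\,du'\,dw'.$$
Then $\theta^z_{yy}-\theta^z_{xx}=z(x)z(y)$, and
$$\begin{aligned}\partial_u\theta^z&=\frac14\int_x^yz(t)z(x+y-t)\,dt,\\ \partial_w\theta^z&=\frac12\int_0^\infty z(x-t)z(y-t)\,dt-\frac14(z*z)(|y-x|).\end{aligned}\tag{3.1}$$

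Extend $\theta^z$ to $(-1,1)^2$ so that it is skew-symmetric and odd in each variable. The extension is smooth. Across the diagonal this follows from (3.1), since $z*z$ vanishes near $0$. Across the axes it follows from
$$\theta^z=\frac14\int_{y-x}^{y+x}z*z\qquad(x\le1/4).$$
This formula also gives $\theta^z_y(x,0)=-\frac12(z*z)(x)$ for $x\ge0$.

For small $\varepsilon>0$ define
$$\theta=\varepsilon\theta^h+d\,\varepsilon^2\theta^{h_1},\qquad\gamma_0(x)=\sqrt\varepsilon\int_0^{|x|}h,\qquad\gamma_1(x)=\varepsilon\int_0^{|x|}h_1,$$
$$\varphi_j=\delta_j+\gamma_1\,(\delta_1+\dots+\delta_d)+\gamma_0\,\delta_{d+1}\in R^m\qquad(j\le d).$$
The last definition is where we need $m\ge n+2$. Let $\theta_2$ denote the derivative of $\theta$ in its second argument.

**3.1 Lemma.** *For $j,l\le d$ and $x,y\in(-1,1)$,*
$$\langle\varphi_j(x),\varphi_l(y)\rangle=\delta_{jl}+\int_0^x\theta_2(t,y)\,dt+\int_0^y\theta_2(t,x)\,dt.$$

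PROOF. The left side equals
$$\delta_{jl}+\gamma_1(x)+\gamma_1(y)+d\,\gamma_1(x)\gamma_1(y)+\gamma_0(x)\gamma_0(y).$$
Both sides are even in each variable. For $x,y\ge0$ both have mixed derivative $\theta_{yy}-\theta_{xx}$. They agree on the axes because $\theta_2(x,0)=\varepsilon h_1(x)=\gamma_1'(x)$. ∎

For the estimates we put
$$x=\tanh s,\qquad y=\tanh r,\qquad\vartheta(s,r)=\theta(x,y),\qquad\omega(s)=(1+s^2)^{-1}.$$
We write $f\asymp g$ if $f/g$ lies between two positive constants. Constants are independent of $\varepsilon$ unless we say otherwise.

**3.2 Lemma.**

*(i) For all $i,j\ge0$ we have $|\partial_s^i\partial_r^j\vartheta_{sr}|\le C_{ij}\,\varepsilon\,e^{-||s|-|r||}$.*

*(ii) The limit $\Theta(s)=\lim_{r\to+\infty}\vartheta_s(s,r)$ exists and equals $\varepsilon(1-x^2)B(x)(1+O(\varepsilon))$. Here $B$ is a positive, even, continuous function on $(-1,1)$, independent of $\varepsilon$, with $(1-x^2)B(x)\asymp\omega(s)$. In particular $B(x)\to\infty$ as $|x|\to1$.*

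PROOF. By symmetry assume $0\le x\le y$. Put $\xi=1-x$ and $\zeta=1-y$. Then (3.1) reads
$$\begin{aligned}\partial_u\theta^h&=\frac12\int_0^{(\xi-\zeta)/2}H(\zeta+t)H(\xi-t)\,dt,\\ \partial_w\theta^h&=\frac12\int_0^\infty H(\zeta+t)H(\xi+t)\,dt-\frac14(h*h)(\xi-\zeta).\end{aligned}$$

(i) Apply $\xi^i\zeta^j\partial_\xi^i\partial_\zeta^j$ to either expression. By the bounds on $H^{(k)}$ the result is $O(\xi^{-1}(1+\log(\xi/\zeta)))$. The same holds for $\theta^{h_1}$, all of whose derivatives are bounded. Now
$$\partial_s=-(1+x)\xi\partial_\xi,\qquad\partial_r=-(1+y)\zeta\partial_\zeta,\qquad\zeta/\xi\asymp e^{-2(r-s)}.$$
So $\vartheta_r$ and all its derivatives are $O(\varepsilon e^{-(r-s)})$.

(ii) Substitute $\rho=(\zeta+t)/(\xi\mp t)$ in the two integrals. With their factors $\frac12$ they become
$$\frac1{2(\xi\pm\zeta)}\int_{\zeta/\xi}^1N_\pm(\xi\pm\zeta,\rho)\,\frac{d\rho}\rho,\qquad N_\pm(\xi,\rho)=\nu\Big(\frac{\xi\rho}{1\pm\rho}\Big)\nu\Big(\frac{\xi}{1\pm\rho}\Big).$$
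We have $|\partial_\xi N_\pm|\le C/\xi$ and $N_+-N_-=O(\rho)$. Hence, as $\zeta\to0$, the function $\theta^h_x=\partial_u\theta^h-\partial_w\theta^h$ tends to
$$B(x)=\frac1{2\xi}\int_0^1(N_+-N_-)(\xi,\rho)\,\frac{d\rho}\rho+\frac14(h*h)(\xi).$$
Since $\nu$ is non-increasing, $N_+\ge N_-$. For $\rho$ near $1$ we have $N_+>0=N_-$. Thus $B>0$.

Now let $\xi$ be small, so that the last term of $B$ vanishes. Recall that $-t\nu'(t)=\log^{-2}t$ for small $t$. On $1/4\le\rho\le1/2$ this gives $N_+-N_-\ge C^{-1}\log^{-2}\xi$. On $\rho\le1-\sqrt\xi$ it gives
$$N_+-N_-\le C\log^{-2}\xi\cdot\log\frac{1+\rho}{1-\rho}.$$
The remaining values of $\rho$ contribute $O(\sqrt\xi)$ to the integral. So $\xi B\asymp\log^{-2}\xi$.

Finally, $\theta^{h_1}$ contributes $O(\varepsilon^2(1-x^2))$ to $\Theta$, and $\inf B>0$. ∎

Put $K=\vartheta_r$. It is odd in $s$ and even in $r$. Integrating (i) from $s=0$ gives
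$$|\partial_s^i\partial_r^jK(s,r)|\le C_{ij}\,\varepsilon\,e^{-(|r|-|s|)_+}.\tag{3.2}$$
For $|r|\le|s|$, skew-symmetry and Lemma 3.2 give $|K(s,r)|\le C\varepsilon(\omega(r)+e^{-(|s|-|r|)})$. Together these yield
$$\int_R|K(s,r)|\,e^{\tau|r|}\,dr\le C\varepsilon\,e^{\tau|s|}\qquad(0\le\tau\le1/2).\tag{3.3}$$

## 4. A global solution

For $p\in R^d\setminus\{0\}$ consider the equation
$$A(s)=\int_0^\infty K(s,r)\sum_{j\le d}\big(|p_j|-A(r)\big)_+\,dr.\tag{4.1}$$
It is homogeneous in $(p,A)$. We state estimates for $p$ in $\Omega=\{1/(2d)<|p|<2d\}$, and we take $\varepsilon$ small.

**4.1 Lemma.** *Equation (4.1) has a unique bounded solution $A(s)=A(s,p)$. It is smooth and odd in $s$, and Lipschitz in $p$ uniformly in $s$. Moreover,*
$$|A|\le C\varepsilon,\qquad A'(s)=\Theta(s)\Big(\sum_j|p_j|+O(\varepsilon)\Big).$$

PROOF. By (3.3) the right side of (4.1) is a contraction in the sup norm. This gives existence, uniqueness, the bound on $A$ and the Lipschitz dependence. By Lemma 3.2(i), all $s$-derivatives of $A$ are bounded.

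Let $P(r)=\sum_j(|p_j|-A(r))_+$. Since $\int_0^\infty\vartheta_{sr}\,dr=\Theta(s)$, for $s\ge0$ we have
$$A'(s)=\Theta(s)P(s)+\int_0^\infty\vartheta_{sr}(s,r)\big(P(r)-P(s)\big)\,dr.$$
As $|P'|\le d\,|A'|$, the last term is bounded by $C\varepsilon\int_0^\infty e^{-|s-r|}|A'(r)|\,dr$. We have $\int e^{-|s-r|}\omega(r)\,dr\le C\omega(s)$, so iteration gives $|A'|\le C\varepsilon\omega$. The last term is therefore $O(\varepsilon^2\omega)=O(\varepsilon\Theta)$. Finally, $P=\sum|p_j|+O(\varepsilon)$. ∎

Thus $A$ is strictly increasing. If $p_j$ lies in the range of $A$, define $t_j(p)$ by $A(t_j)=p_j$. Otherwise put $t_j=\pm\infty$ according to the sign of $p_j$. The map $t_j:\Omega\to[-\infty,\infty]$ is continuous. Let $\Lambda(p)$ be the set of $j$ for which $t_j$ is finite, and put
$$T_jv(s)=\int_0^{t_j}K(s,r)v(r)\,dr,\qquad T=\sum_jT_j.$$
By parity, (4.1) says that $A=\sum_jT_j(p_j-A)$. Define
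$$f(p)=\sum_j\int_0^{t_j}\varphi_j(\tanh r)\,\big(p_j-A(r)\big)\operatorname{sech}^2r\,dr\ \in R^m.\tag{4.2}$$
This function is homogeneous of degree one.

**4.2 Lemma.** *The functions $A(s,p)$ and $f(p)$ are $C^\infty$, and*
$$(1+T)\,\partial_{p_l}A=T_l1.\tag{4.3}$$

PROOF. Here constants may depend on $\varepsilon$. Let $C_\tau$ be the space of continuous functions with finite norm $\sup e^{-\tau|s|}|v(s)|$. By (3.3), $1+T$ is invertible on $C_\tau$, uniformly in $t=(t_1,\dots,t_d)$ and in $0\le\tau\le1/2$.

A family that is bounded in $C_{\tau/2}$ and converges locally uniformly converges in $C_\tau$. We use this fact for all limits below. In particular, for $v\in C_{\tau/2}$, both $Tv$ and $(1+T)^{-1}v$ depend continuously on $t\in[-\infty,\infty]^d$ as elements of $C_\tau$.

Let $\mathcal T^k$ consist of the functions $v(s,p)$ with the following property. All derivatives of any order in $s$ and of order at most $k$ in $p$ exist, are continuous, and are $O(e^{\tau|s|})$ for every $\tau>0$, uniformly on $\Omega$. In the equations below, derivatives in $s$ fall on $K$ and are controlled by (3.2).

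*Step 1: $A\in\mathcal T^1$.* The difference quotients $q$ of $A$ in the direction $\delta_l$ are uniformly bounded. They satisfy
$$q=\sum_j\int_RK(\cdot,r)\,\chi_j(r)\,(\delta_{jl}-q(r))\,dr$$
with functions $|\chi_j|\le1$. Since $A$ is strictly increasing, $\chi_j$ tends almost everywhere to the signed indicator function of the interval from $0$ to $t_j$. So $(1+T)q\to T_l1$ in $C_\tau$. This proves (4.3) and $A\in\mathcal T^1$.

*Step 2: boundary terms.* Assume $A\in\mathcal T^k$ with $k\ge1$. On the open set $\Omega_j$ where $t_j$ is finite, $t_j$ is of class $C^k$. Its derivatives are $O(e^{\tau|t_j|})$ for every $\tau>0$, because $1/A'\le C/\omega$. For $v\in\mathcal T^i$ with $i\le k-1$, put
$$R_{jl}v=K(s,t_j)\,v(t_j,p)\,\partial_{p_l}t_j\quad\text{on }\Omega_j,\qquad R_{jl}v=0\quad\text{elsewhere}.$$
By (3.2), on $\Omega_j$ all derivatives of $R_{jl}v$ of order at most $i$ in $p$ are
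$$O\big(e^{-(|t_j|-|s|)_+}e^{\tau|t_j|}\big).$$
Hence they are $O(e^{\tau|s|})$. They also tend to zero, locally uniformly in $s$, at the boundary of $\Omega_j$ in $\Omega$, where $|t_j|\to\infty$. Therefore $R_{jl}v\in\mathcal T^i$.

*Step 3: the operators.* Let $v\in\mathcal T^i$ with $1\le i\le k$. Then
$$\partial_{p_l}(T_jv)=T_j\,\partial_{p_l}v+R_{jl}v.\tag{4.4}$$
This is clear away from the boundary of $\Omega_j$. Near a boundary point, write $\int_0^{t_j}=\int_0^{\pm\infty}-\int_{t_j}^{\pm\infty}$ and apply the estimate of Step 2 to the second integral. By induction on $i$, $T_j$ preserves $\mathcal T^i$ for $i\le k$.

The same is true of $(1+T)^{-1}$. For $i=0$ this is the continuity in $t$ noted above. For $i\ge1$, let $(1+T)v=v_0$ with $v_0\in\mathcal T^i$. By induction $v\in\mathcal T^{i-1}$. Taking difference quotients and using (4.4), we get
$$(1+T)\,\partial_{p_l}v=\partial_{p_l}v_0-\sum_jR_{jl}v\ \in\mathcal T^{i-1}.$$
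So $v\in\mathcal T^i$.

Now (4.3) gives $\partial_{p_l}A\in\mathcal T^k$, that is, $A\in\mathcal T^{k+1}$. By induction $A$ lies in every $\mathcal T^k$. Finally, $\varphi_j(\tanh r)\operatorname{sech}^2r$ and all its derivatives are $O(e^{-|r|})$. So Step 2 and (4.4) apply with this function in place of $K$, and $f$ is smooth. ∎

From now on we regard functions of $s$ as functions of $x=\tanh s$, and we put $x_j=\tanh t_j\in[-1,1]$. Thus
$$Tv(x)=\sum_l\int_0^{x_l}\theta_2(x,y)v(y)\,dy.$$

**4.3 Theorem.** *Let $Z=Df$ be the Jacobian matrix of $f$. Then $\beta=dZ$ is a global solution.*

PROOF. Let $q=\nabla_pA$. By (4.3) and (4.2),
$$(1+T)q=\sum_l\delta_l\,T_l1,\qquad Z=\sum_l\int_0^{x_l}\varphi_l\,(\delta_l-q)^t\,dy.$$
For $j\in\Lambda(p)$ set
$$e_j=\delta_j-q(x_j),\qquad b_j=\frac{dA}{dx}(x_j),\qquad\kappa_j=(1+T)^{-1}\theta_2(\cdot,x_j).$$
Then $dx_j=\langle e_j,dp\rangle/b_j$. By (4.4), $dq=\sum_{j\in\Lambda}\kappa_je_j\,dx_j$, and so
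$$\beta=\sum_{j\in\Lambda}u_je_j^t\,dx_j,\qquad u_j=\varphi_j(x_j)-\sum_l\int_0^{x_l}\varphi_l\,\kappa_j\,dy.\tag{4.5}$$

These formulas define $e_j$ and $u_j$ for any $(x_1,\dots,x_d)\in[-1,1]^d$ with $|x_j|<1$, and the dependence on this point is continuous. So it suffices to prove orthonormality when all $|x_l|<1$.

*The $e_j$ are orthonormal.* Fix $\xi\in R^d$ and put $A_j(x)=\xi_j-\langle q(x),\xi\rangle$. Then $A_j(0)=\xi_j$, $A_j(x_j)=\langle e_j,\xi\rangle$, and
$$A_j'(x)=-\sum_l\int_0^{x_l}\theta_{xy}(x,y)A_l(y)\,dy.$$
Since $\theta_{xy}$ is skew-symmetric,
$$\sum_j\langle e_j,\xi\rangle^2-|\xi|^2=-2\sum_{j,l}\int_0^{x_j}\!\!\int_0^{x_l}\theta_{xy}(x,y)A_j(x)A_l(y)\,dy\,dx=0.$$

*The $u_j$ are orthonormal.* For a $d$-tuple of functions put
$$\ell_j(z_1,\dots,z_d)=z_j(x_j)-\sum_l\int_0^{x_l}z_l\,\kappa_j\,dy.$$
Then $u_j=\ell_j(\varphi_1,\dots,\varphi_d)$. By the definition of $\kappa_j$, the value of $\ell_j$ on the tuple with all entries equal to $\theta_2(t,\cdot)$ is $\kappa_j(t)$.

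Let $k_j(x)=\int_0^x\kappa_j$. Apply $\ell_i$ in $x$ and $\ell_j$ in $y$ to Lemma 3.1. This gives
$$\begin{aligned}\langle u_i,u_j\rangle={}&\sum_l\big(\delta_{il}-k_i(x_l)\big)\big(\delta_{jl}-k_j(x_l)\big)\\&+k_j(x_i)+k_i(x_j)-\sum_l\int_0^{x_l}(k_ik_j)'\,dy\ =\ \delta_{ij}.\end{aligned}$$

Finally, homogeneity gives $Zp=f$. Hence $\beta p=0$, and $\langle e_j,p\rangle=0$ for $j\in\Lambda(p)$. So the restriction of $\beta$ to $S^n$ has the form (2.1). ∎

We need the following information on this solution for small $\varepsilon$.

**4.4 Proposition.**

*(i) For $j\in\Lambda(p)$ we have*
$$p_j=O(\varepsilon),\qquad e_j=\delta_j+O(\varepsilon),\qquad b_j=\varepsilon B(x_j)\Big(\sum_l|p_l|+O(\varepsilon)\Big).$$
*Also $u_j\to\delta_j$ as $\varepsilon\to0$, uniformly while $x_j$ stays in a compact subset of $(-1,1)$.*

*(ii) $\Lambda(o)=\{1,\dots,n\}$, and the potential at $o$ is $V(0)=\sum_{i\le n}b_i(o)D_{id}$.*

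*(iii) Every $p\in S^n$ is joined to $o$ by a path on which $\int|\beta|\le C$. Uniformly for $p\in S^n$ and bounded $\lambda$,*
$$E(p,\lambda)-\exp\Big(\lambda\sum_{j\le d}(x_j(p)-\delta_{jd})\,a_j\Big)\to0\qquad(\varepsilon\to0).$$

PROOF. (i) This follows from Lemmas 3.2 and 4.1 and from (4.5). Indeed, $q=O(\varepsilon)$, and $\kappa_j=O(\varepsilon)$ when $x_j$ stays in a compact subset.

(ii) At $o$ we have $x_1=\dots=x_n=0$ and $x_d=1$. Near $o$, the functions $x_1,\dots,x_n$ are the coordinates of section 2. The $\varphi_l$ are even, $\kappa_j$ is odd, and $\theta_2$ is even in its second argument. So (4.5) shows that $u_i$ is an even function of each $x_l$. Now use (2.3).

(iii) Join $o$ to $p$ in $\Omega$ by at most $d+1$ segments parallel to the axes. Since $Z$ is homogeneous of degree zero, we may project this path radially to $S^n$.

On a segment in the direction $\delta_l$, the index $l$ belongs to $\Lambda$ only on a part of length $O(\varepsilon)$. For $j\ne l$ we have $\langle e_j,\delta_l\rangle=O(\varepsilon)$. So $\int\sum_{j\in\Lambda}b_j|dx_j|\le C\varepsilon$, and by (i),
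$$\int\sum_{j\in\Lambda}B(x_j)\,|dx_j|\le C.$$
This bounds $\int|\beta|$.

The $x_j$ are Lipschitz along the path, with $dx_j=0$ almost everywhere where $j\notin\Lambda$. For every $\rho>0$, (i) now gives
$$\int\Big|\beta-\sum_jD_{jj}\,dx_j\Big|\le o(1)+\frac{C}{\inf_{|x|>1-\rho}B(x)}.$$
Hence the left side tends to zero. Gronwall's inequality gives the statement about $E$. ∎

## 5. Dressing action on global solutions

A *jump* is a map $v:R\to SO(m+d,C)$ such that $v-I$ is a Schwartz function, $\|v-I\|_\infty\le1/2$, and
$$\overline{v(\lambda)}=v(\lambda)^{-1}=\sigma(v(-\lambda)).$$
Let $\beta$ be any global solution, with frame $E$. Put $v_p=E(p,\cdot)^{-1}\,v\,E(p,\cdot)$. Since $E$ is orthogonal for real $\lambda$, this is again a jump, and $v_p-I$ has the same norms as $v-I$.

We recall the standard solution of the Riemann–Hilbert problem
$$g_+=g_-v_p\quad\text{on }R,\qquad g\to I\quad\text{as }\lambda\to\infty.\tag{5.1}$$
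Here $g(p,\lambda)$ is to be holomorphic off $R$ and continuous up to $R$ from both sides.

Let $\mathcal C$ be the Cauchy integral over $R$. Its boundary value $\mathcal C_-$ has norm one on $L^2$ and commutes with translations. So the equation $g_-=I+\mathcal C_-(g_-(v_p-I))$ has a unique solution in $I+L^2$. This solution lies in $I+H^1$ and depends smoothly on $p$. Then $g=I+\mathcal C(g_-(v_p-I))$ solves (5.1).

By Liouville's theorem, $\det g=1$ and the solution is unique. Uniqueness implies the reality conditions. Along the imaginary axis we therefore have
$$g=I+\hat W(p)/\lambda+o(1/\lambda)$$
with a real $m\times d$ matrix $W(p)$, and
$$\Big|\hat W(p)+\frac1{2\pi i}\int_R(v_p-I)\,d\lambda\Big|\le C\,\|v-I\|_\infty\|v-I\|_1.\tag{5.2}$$
Define
$$\tilde E(p,\lambda)=g(o,\lambda)\,E(p,\lambda)\,g(p,\lambda)^{-1}.$$

**5.1 Proposition.** *Suppose that*
$$\tilde b_j:=b_j+\langle u_j,W(p)\,p\rangle>0\qquad\text{for all }p\in S^n,\ j\in\Lambda(p).$$
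*Then $\tilde E$ defines a global solution $\tilde\beta$ in which the $\tilde b_j$ replace the $b_j$. Corresponding paths have the same $\int|\beta|$.*

*If $\Lambda(o)$ has $n$ elements, then $\tilde\beta$ has the same coordinates $x_i$ near $o$. Its frame in (2.2) is $\tilde F=\tilde EQ$, and its potential is $V+\operatorname{pr}_{\mathcal V}(Q_1^tWQ_2)$, where $Q=\operatorname{diag}(Q_1,Q_2)$.*

PROOF. By (5.1), $\tilde E$ has no jump across $R$, so it is entire in $\lambda$. Hence
$$\tilde E^{-1}d\tilde E=\lambda g\hat\beta g^{-1}-dg\,g^{-1}$$
is entire and of at most linear growth. Its behavior at infinity shows that it equals $\lambda\hat\beta+[\hat W,\hat\beta]$.

By the reality conditions, $R=\tilde E(\cdot,0)$ has the form $\operatorname{diag}(R_1,R_2)\in O(m)\times O(d)$. We have $R(o)=I$ and $R^{-1}dR=[\hat W,\hat\beta]$. Put $\tilde p=R_2p$. Since $\beta p=0$,
$$d\tilde p=R_2(dp+\beta^tWp)=R_2\Big(dp+\sum_j\frac{\tilde b_j-b_j}{b_j}\,e_j\langle e_j,dp\rangle\Big).$$
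So $p\mapsto\tilde p$ is a local diffeomorphism of $S^n$. Since $n\ge2$, it is a diffeomorphism.

The connection form of $\tilde ER^{-1}$ is $\lambda R\hat\beta R^{-1}$, so $\tilde\beta=R_1\beta R_2^t$ is closed. In the variable $\tilde p$ it has the form (2.1), with $R_1u_j$, $R_2e_j$ and $\tilde b_j$. The remaining statements follow by taking $\tilde Q=RQ$. ∎

We call $\tilde\beta$ the *dressing* of $\beta$ by $v$. To prescribe its germ we use scattering theory for small potentials. The construction is that of [BC]. We include a proof because $a$ has a multiple eigenvalue and because we need estimate (5.3).

Let $U\in C_c^\infty((-1,1))$ take values in $[\hat{\mathcal V},a]$. Let $F_U(t,\lambda)$ solve
$$F_U^{-1}F_U'=\lambda a+U,\qquad F_U(0,\lambda)=I.$$

**5.2 Lemma.** *If $\|U\|_{C^2}$ is small, there is a function $M(t,\lambda)$ with the following properties.*

*(i) $M$ is holomorphic in $\lambda\notin R$ and continuous up to $R$ from both sides. It satisfies the reality conditions, $|M-I|\le C\|U\|_\infty$, and $M\to I$ as $\lambda\to\infty$.*

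*(ii) $F_U(t,\lambda)=M(0,\lambda)^{-1}e^{t\lambda a}M(t,\lambda)$.*

*(iii) All derivatives of $M_\pm(0,\cdot)$ are bounded, and $M_+(0,\cdot)=J_UM_-(0,\cdot)$ with $J_U-I$ a Schwartz function. For two such potentials,*
$$|J_{U_1}(\lambda)-J_{U_2}(\lambda)|\le C\,\|U_1-U_2\|_{C^2}\,(1+\lambda^2)^{-1}.\tag{5.3}$$

PROOF. Use the block decomposition of matrices given by the eigenspaces of $a$. Then $U$ is off-diagonal. For $\lambda$ in the upper or the lower half-plane, let $\Pi$ be the projection onto the eigenspaces of $\lambda\operatorname{ad}a$ whose eigenvalues have non-negative real part. Solve
$$M(t)=I+\int_{-\infty}^te^{\lambda(t'-t)\operatorname{ad}a}\,\Pi(MU)\,dt'-\int_t^\infty e^{\lambda(t'-t)\operatorname{ad}a}(1-\Pi)(MU)\,dt'$$
by iteration. The kernels are bounded on the closed half-plane. An integration by parts shows that the first iterate of $I$ is $I+O(1/|\lambda|)$. Hence $M-I=O(1/|\lambda|)$.

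The function $M$ solves $M'=-\lambda[a,M]+MU$, which gives (ii). For $\lambda\notin R$ it is the only bounded solution that tends to $I$ as $t\to-\infty$. Indeed, any other one is $e^{-t\lambda a}Ne^{t\lambda a}M$ with $N$ constant. Boundedness forces $N$ to commute with $a$, and then the limit forces $N=I$. This uniqueness gives the reality conditions, so (i) holds.

For real $\lambda$ put
$$S=e^{-\lambda a}F_U(-1)^{-1}F_U(1)\,e^{-\lambda a}.$$
It is close to $I$, and all its $\lambda$-derivatives are bounded. The integral equation shows that
$$M_\pm=e^{-t\lambda a}L_\pm e^{t\lambda a}\quad(t\le-1),\qquad M_\pm=e^{-t\lambda a}L_\pm S\,e^{t\lambda a}\quad(t\ge1),$$
where $L_\pm$ is unipotent block triangular and $L_\pm S$ is block triangular of the opposite type. So the $L_\pm$ come from the two block Gauss decompositions of $S$. They are analytic functions of $S$, equal to $I$ when $S$ is block diagonal. Also $J_U=L_+L_-^{-1}$. This gives the bounds on the derivatives of $M_\pm(0,\cdot)$ and $J_U$, and
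$$|J_U-I|\le C\,|S_{\rm off}|,$$
where $S_{\rm off}$ is the off-diagonal part of $S$.

For large $\lambda$, apply the gauge transformation $I+Y/\lambda$, where $-[a,Y]$ is the off-diagonal part of the potential. It does not change $S$, and it reduces the off-diagonal part of the potential by a factor $O(1/|\lambda|)$ at the cost of one derivative. After $k$ such steps we get $S_{\rm off}=O(|\lambda|^{-k})$. So $J_U-I$ decays rapidly. By interpolation, so do its derivatives.

For $k=2$ the bound is uniform on a small $C^2$-ball of complex off-diagonal potentials. On this ball $J_U(\lambda)$ is holomorphic in $U$. Cauchy's estimate gives (5.3). ∎

**5.3 Theorem.** *There is $c_*=c_*(n,m)>0$ with the following property. Let $\beta$ be a global solution with all $b_j\ge b>0$, such that $\Lambda(o)$ has $n$ elements. Let $V_1$ be its potential near $o$. Let $V_2$ be any local solution with*
$$|V_2(0)-V_1(0)|\le c_*b.$$
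*Then some dressing of $\beta$ is a global solution with potential $V_2$ near $o$.*

PROOF. After constant rotations we may assume $Q(o)=I$. Let $F_1=EQ$ and $F_2$ be the frames of $V_1$ and $V_2$ that equal $I$ at $0$.

Fix $\chi\in C_c^\infty((-1,1))$ with $\chi=1$ near $0$. For small $\eta>0$ put
$$U_k(t)=\eta\,\chi(t)\,[\hat V_k(\eta tc),a]\qquad(k=1,2).$$
With $\Delta=|V_2(0)-V_1(0)|$ we have
$$\|U_k\|_{C^2}=O(\eta),\qquad\|U_1-U_2\|_{C^2}\le C\eta\Delta+O(\eta^2),$$
where $C$ depends only on $n$ and $m$. Let $M_k$ and $J_k$ be given by Lemma 5.2 for $U_k$, and set
$$G(t,\lambda)=M_2(t/\eta,\eta\lambda)^{-1}M_1(t/\eta,\eta\lambda).$$
By Lemma 5.2(ii), for small $t$,
$$G(t,\lambda)=F_2(tc,\lambda)^{-1}\,G(0,\lambda)\,F_1(tc,\lambda).\tag{5.4}$$

Define
$$v(\lambda)=G_-(0,\lambda)^{-1}G_+(0,\lambda)=\big(M_{1,-}(0,\cdot)^{-1}J_2^{-1}J_1\,M_{1,-}(0,\cdot)\big)(\eta\lambda).$$
By Lemma 5.2, $v$ is a jump for small $\eta$, and
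$$\|v-I\|_\infty=O(\eta),\qquad\|v-I\|_1\le C\Delta+O(\eta).$$
So (5.2) gives $|W|\le C\Delta+O(\eta)$ on all of $S^n$. If $c_*$ and then $\eta$ are small, this is less than $b$, and Proposition 5.1 applies.

By (5.4), $QG(t,\cdot)Q^{-1}$ solves (5.1) at the point with coordinates $tc$. Therefore
$$\tilde F(tc,\lambda)=G(0,\lambda)\,F_1(tc,\lambda)\,G(t,\lambda)^{-1}=F_2(tc,\lambda).$$
The new potential thus equals $V_2$ along the line. By Lemma 2.3 it equals $V_2$ near $0$. ∎

## 6. Extension of local immersions

It remains to adjust the value of the potential at $o$ while keeping a lower bound for the $b_j$. We use a dressing of size $\varepsilon$. To first order its effect is a sum of plane waves. For $x\in R^d$ write $x\cdot a=\sum_{j\le d}x_ja_j$.

**6.1 Lemma.** *Let $(Y,\varrho)$ be one of the pairs*
$$(D_{ij}\pm D_{ji},\ x_i\mp x_j)\quad(i<j\le d),\qquad(D_{\alpha j},\ x_j)\quad(j\le d<\alpha).$$
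*For every $\phi\in C_c^\infty(R)$ there is a Schwartz function $w:R\to o(m+d,C)$ such that $\overline{w(\lambda)}=-w(\lambda)=\sigma(w(-\lambda))$ and*
$$-\frac1{2\pi i}\int_Re^{-\lambda x\cdot a}\,w(\lambda)\,e^{\lambda x\cdot a}\,d\lambda=\phi(\varrho(x))\,\hat Y.$$

PROOF. There is $Y'\in o(m)+o(d)$ with $[x\cdot a,\hat Y]=\varrho(x)Y'$ and $[x\cdot a,Y']=-\varrho(x)\hat Y$. Write
$$\phi(t)=\int_R\big(\phi_0(\lambda)\cos\lambda t+\phi_1(\lambda)\sin\lambda t\big)\,d\lambda$$
with real Schwartz functions $\phi_0$ even and $\phi_1$ odd. Then $w=-2\pi i(\phi_0\hat Y+\phi_1Y')$ has the required properties. ∎

**6.2 Proposition.** *Let $V^*\in\mathcal V$, and suppose that $b_i^*:=V^*_{id}$ satisfies $0<b_i^*\le B(0)$ for $i\le n$. Then there is $b_*>0$ such that, for all small $\varepsilon$, the solution of Theorem 4.3 has a dressing that is a global solution with*
$$\tilde b_j\ge b_*\varepsilon\ \text{ everywhere},\qquad\tilde V(0)=\varepsilon\,(V^*+o(1))\quad(\varepsilon\to0).$$

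PROOF. Let $0<\eta<1/2$. Let $\psi$ be a smooth even function supported in $(-\eta,\eta)$, with $0\le\psi\le1$ and $\psi(0)=1$. For $i\le n$ put
$$\Psi_i(t)=\mu_i^+\psi(t-1)+\mu_i^-\psi(t+1),$$
where the constants are determined by
$$\mu_i^-+\mu_i^+=b_i^*-B(0),\qquad\mu_i^--\mu_i^+=V^*_{di}.$$
Define
$$\begin{aligned}W^0(x)={}&\sum_{i\le n,\ \alpha>d}V^*_{\alpha i}\,\psi(x_i)\,D_{\alpha i}\\&+\sum_{i<j\le n}\sum_\pm\tfrac12(V^*_{ij}\pm V^*_{ji})\,\psi(x_i\mp x_j)\,(D_{ij}\pm D_{ji})\\&+\sum_{i\le n}\sum_\pm\Psi_i(x_i\mp x_d)\,(D_{id}\pm D_{di}).\end{aligned}$$
Direct substitution gives three facts.

(a) $|W^0|\le C_*$, with $C_*$ independent of $\eta$.

(b) $W^0(\delta_d)=V^*-B(0)\sum_{i\le n}D_{id}$.

(c) Let $j,l\le d$ and $x\in[-1,1]^d$, with $|x_j|\le1-\eta$ and $|x_l|=1$. Then $W^0_{jl}(x)=0$ if $l\ne d$, and $W^0_{jd}(x)=(b_j^*-B(0))\psi(x_j)$ if $l=d$.

By Lemma 3.2(ii) we can fix $\eta$ so small that
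$$B(x)\ge2C_*+4\quad(|x|\ge1-\eta),\qquad B(x)\ge B(0)-\tfrac12\min_ib_i^*\quad(|x|\le\eta).$$

Lemma 6.1, applied term by term, gives a function $w$, independent of $\varepsilon$, for which the integral in that lemma equals $\hat W^0(x+\delta_d)$. Dress the solution of Theorem 4.3 by the jump $v=\exp(\varepsilon w)$. By (5.2), Proposition 4.4(iii) and dominated convergence,
$$W(p)=\varepsilon\big(W^0(x_1(p),\dots,x_d(p))+o(1)\big)$$
uniformly on $S^n$.

We now estimate $\tilde b_j=b_j+\langle u_j,Wp\rangle$ for $j\in\Lambda(p)$, using Proposition 4.4(i).

If $|x_j|\ge1-\eta$, then for small $\varepsilon$
$$\tilde b_j/\varepsilon\ge\tfrac12B(x_j)-C_*-o(1)\ge1.$$

If $|x_j|\le1-\eta$, then $u_j=\delta_j+o(1)$. We have $p_l=O(\varepsilon)$ for $l\in\Lambda(p)$. For $l\notin\Lambda(p)$ we have $|x_l|=1$ and $p_l=x_l|p_l|$. Thus
$$\tilde b_j/\varepsilon=\sum_{l\notin\Lambda(p)}|p_l|\,\big(B(x_j)+x_lW^0_{jl}(x)\big)+o(1).$$
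By (c) and the choice of $\eta$, each bracket is at least $\min(\inf B,\frac12\min_i b_i^*)$. Also $\sum_{l\notin\Lambda(p)}|p_l|\ge1-O(\varepsilon)$.

So $\tilde b_j\ge b_*\varepsilon$ in both cases, for some $b_*>0$ independent of $\varepsilon$, and Proposition 5.1 applies.

By Proposition 4.4(i) we may choose the frame so that $Q(o)\to I$ as $\varepsilon\to0$. Proposition 4.4(ii) and fact (b) then give $\tilde V(0)=\varepsilon(V^*+o(1))$. ∎

**6.3 Proof of Theorem 1.1.** Let $V$ be a local solution that gives $X$ at $\lambda=\lambda_0>0$. By the rescaling of section 2 we may assume $V_{id}(0)\le B(0)$ for all $i\le n$.

Apply Proposition 6.2 with $V^*=V(0)$. We obtain a global solution with all $b_j\ge b_*\varepsilon$, whose potential at $o$ differs from $\varepsilon V(0)$ by $o(\varepsilon)$. For small $\varepsilon$ this difference is less than $c_*b_*\varepsilon$. So Theorem 5.3 gives a global solution $\beta$ with potential $\varepsilon V(\varepsilon x)$ near $o$.

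By Proposition 2.2, the map $X_{\varepsilon\lambda_0}$ of this solution is an isometric immersion of $S^n$ into $S^{n+m}$ with flat normal bundle. Near $o$ it has the same connection (2.2) as $X$. After composition with isometries of $S^n$ and $S^{n+m}$, it therefore coincides with $X$ near $o$.

Dressing does not change $\int|\beta|$ along corresponding paths. So Proposition 4.4(iii) gives $E(p,\varepsilon\lambda_0)=I+O(\varepsilon)$ on $S^n$. Since
$$X_\lambda=E\binom0p,\qquad dX_\lambda=E\binom0{dp},$$
the immersion is within $O(\varepsilon)$, in the $C^1$ norm, of the totally geodesic embedding tangent to it at $o$. In particular, it is an embedding for small $\varepsilon$. ∎
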